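\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{varthm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}

\title{Crowded matchstick arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{matchstick graph} is a plane graph whose edges are line segments of length one. We show that, for $n\ge Cr^3$, the largest number of edges in an $n$-vertex matchstick graph inside a disk of radius $r$ is $(2-\Theta(1/r))n$. In the previous upper bound, the saving from the coefficient $2$ was exponentially small in $r^2$. The proof uses rays and sources, resembling those of tatami tilings, and limits the number of rays that can travel side by side. We also show that the largest number of edges in a triangle-free matchstick graph lies between $2n-\sqrt{3n/2}-7$ and $2n-\sqrt{2n/15}+1/5$. This improves both known bounds, and shows that rhombic tilings of convex polygons are not extremal.
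\end{abstract}

\textbf{Keywords:} matchstick graph, penny graph, rhombic tiling, tatami tiling

\section{What is a matchstick graph?}

Empty a box of matches onto a table and arrange them so that they touch only at their ends. The result is a \emph{matchstick graph}: a graph drawn in the plane with straight edges of unit length and no crossings. On an unlimited table, the best way to use many matches with few joints is to follow the triangular lattice. Lavoll\'ee and Swanepoel \cite{LS} proved Harborth's conjecture that $n$ vertices allow at most $\lfloor 3n-\sqrt{12n-3}\rfloor$ edges.

A small table has room for only a few triangles. A rhombus, however, can be as thin as we please, so arbitrarily large graphs still fit. Let $m(n,r)$ be the largest number of edges in an $n$-vertex matchstick graph contained in a closed disk of radius $r$. Geh\'er, Pach, Swanepoel and T\'oth \cite{GPST} proved that $m(n,r)\le(2-\varepsilon(r))n$ for large $n$, with a positive $\varepsilon(r)$ that is exponentially small in $r^2$. Their examples fall short of $2n$ by an amount of order $n/r$. This leaves open the order of magnitude of the loss, and determining it is our main purpose.

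The same authors studied the largest number $t(n)$ of edges in a triangle-free matchstick graph, with no restriction on the table. They proved that
\begin{equation}\label{eq:old}
\Big\lfloor 2n-\sqrt{2n-\tfrac74}-\tfrac32\Big\rfloor\le t(n)\le 2n-\tfrac{\sqrt2}{5}\sqrt n .
\end{equation}
The lower bound comes from tiling a convex polygon with rhombi. We know of no later improvement for either problem. Here is a puzzle: with $23$ joints and no triangle, the lower bound in (\ref{eq:old}) places $37$ matches. Can one place $38$? The answer appears in the last section.

Our terminology comes from the work of Erickson, Ruskey, Schurch and Woodcock on tatami tilings \cite{ERSW}. There, a local rule forces a pattern, once begun, to propagate as a \emph{ray}. Rays begin at special \emph{sources}, and since each ray takes up part of the width of the room, the number of defects is bounded by that width. Matchstick graphs have a local rule too: a face bounded by a $4$-cycle is a rhombus, and so passes the direction of an edge on to the opposite edge. The resulting rays cross each other, unlike tatami rays, but they still take up width, and this is what we count.

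\subsection{Outline}

Section~\ref{sec:structure} describes rays and sources, and a sweep that keeps track of them. The main results are proved in Section~\ref{sec:results}. The first is the upper bound for a disk.

\begin{varthm}
For all $r\ge1$ and all $n$,
\[
m(n,r)\le\Big(2-\frac1{6r+2}\Big)n+8r^2 .
\]
\end{varthm}

The second shows that the coefficient of $n/r$ is correct to within a factor of about $2.13$.

\begin{varthm}
Let $r\ge1$ and $k=\lceil2r\rceil-1$. Then $m(n,r)\ge(2-1/k)n-5k$ for all $n$. If $r\ge9$, then also
\[
\liminf_{n\to\infty}\frac{m(n,r)}n\ge2-\frac1{2\sqrt2\,r-6\sqrt r}.
\]
\end{varthm}

The third improves the coefficient of $\sqrt n$ on both sides of (\ref{eq:old}).

\begin{varthm}
For all $n\ge1$,
\[
2n-\sqrt{3n/2}-7\le t(n)\le2n-\sqrt{2n/15}+\tfrac15 .
\]
\end{varthm}

We also deduce that the largest matchstick graph of average degree at least $4$ in a disk of radius $r$ has $\Theta(r^3)$ vertices, and we improve Eppstein's bound for triangle-free penny graphs. We do not find the exact constants in these problems. Section~\ref{sec:more} discusses what remains.

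\section{The structure of matchstick graphs: rays and sources}
\label{sec:structure}

In this section $G$ is a matchstick graph with $n$ vertices, $e\ge1$ edges and no isolated vertices. Its \emph{deficiency} is
\[
\delta=2n-e,
\]
which may be negative. Each edge has two sides, and $|F|$ denotes the number of edge-sides on the boundary of a face $F$. A face is a \emph{rhombus} if it is the interior of a $4$-cycle. Every other face, including the unbounded one, is a \emph{source}.

Start at an edge and move to one side of it. If the face there is a rhombus, cross it to the opposite edge and continue. All the edges visited are parallel, and each step makes progress in the same perpendicular direction. We therefore never return to an edge, and must arrive at a source. Doing this on both sides of the starting edge gives a sequence of parallel edges, which we call a \emph{ray}. A ray may consist of a single edge. Its \emph{direction} is the direction of its edges, taken modulo $\pi$.

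Every edge belongs to one ray, and every rhombus is the crossing of two rays with different directions. Such chains are familiar from de Bruijn's work on rhombic tilings \cite{dB}, and they are used in \cite{GPST} to prove the upper bound in (\ref{eq:old}).

Let $R$, $S$ and $\rho$ be the numbers of rhombi, sources and rays.

\begin{lemma}\label{lem:euler}
The following statements hold, with both sums taken over the sources.
\begin{itemize}
\item[(i)] $2\rho=\sum|F|$.
\item[(ii)] $\sum(|F|-4)\le2\delta-8$, and $n\le\delta+R+S-2$.
\item[(iii)] Every bounded source with $|F|\le5$ has area at least $\sqrt3/4$.
\end{itemize}
\end{lemma}

\begin{proof}
Each ray has two ends, and each edge-side of a source is the end of one ray. This proves (i).

Let $f=R+S$. Euler's formula gives $f\ge e-n+2$. Rhombi contribute nothing to the sum in (ii), so it equals $2e-4f\le2\delta-8$. Also $n=\delta+(e-n)\le\delta+f-2$.

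For (iii), consider the cycle in the boundary of $F$ that encloses $F$. If there are edges inside this cycle, they add at least $2$ to $|F|$. So either $F$ is a simple pentagon, or it is a triangle with at most one segment removed. A simple polygon with an odd number of sides, all of length one, has area at least $\sqrt3/4$, by a theorem of B\"or\"oczky, Kert\'esz and Makai \cite{BKM}.
\end{proof}

Thus the deficiency controls the number of rays. To count their crossings we sweep the drawing from bottom to top, in the manner of a topological sweep \cite{EG}.

Choose coordinates in which no edge is vertical. The \emph{objects} are the rhombi and the edges without their endpoints. They are disjoint convex sets, and their projections on the $x$-axis are open intervals. Write $A\prec B$ if some vertical line meets $A$ below $B$. The following fact is well known \cite{GY}; we include the short proof.

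\begin{lemma}\label{lem:order}
The objects can be given distinct times $\tau(A)$ so that $\tau(A)<\tau(B)$ whenever $A\prec B$.
\end{lemma}

\begin{proof}
We show that $\prec$ has no cycle. Two disjoint convex sets occur in the same order on all vertical lines that meet both, so there is no cycle of length two. In a shortest cycle, choose the object $B$ whose projection ends furthest to the left, and let $A\prec B\prec C$ be its neighbours in the cycle. A vertical line just left of the right end of $B$ meets all three objects. Hence $A\prec C$, which gives a shorter cycle.
\end{proof}

Fix such times. For an edge $g$, let $g^-$ be the face immediately below $g$ if that face is a rhombus, and let $g^-=g$ otherwise. Define $g^+$ in the same way using the face above. We say that $g$ is \emph{current} during the interval $[\tau(g^-),\tau(g^+))$.

List the edges of a ray from bottom to top as $g_0,\dots,g_l$. Since $g_i^+=g_{i+1}^-$, they are current one after another. The ray is \emph{born} at time $\tau(g_0)$, from the source below $g_0$. It \emph{dies} at time $\tau(g_l)$, into the source above $g_l$. During $[\tau(g_0),\tau(g_l))$ it is \emph{alive}, and has exactly one current edge.

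\begin{lemma}\label{lem:sweep}
The sweep has the following properties.
\begin{itemize}
\item[(i)] Edges that are current at the same time have disjoint projections on the $x$-axis.
\item[(ii)] Two rays cross in at most one rhombus, and they are both alive at the time of that rhombus.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that a vertical line meets an edge $g$ below an edge $h$. It also meets $g^+$ and $h^-$, and either these are the same object or it meets $g^+$ below $h^-$. Hence $\tau(g^+)\le\tau(h^-)$, so $g$ and $h$ are never current together. This proves (i).

By (i), the rays alive at any time are ordered from left to right by their current edges. A rhombus has two lower sides and two upper sides. At the time of the rhombus, the lower sides cease to be current and the upper sides become current, so both of its rays are alive. The two pairs of sides cover the same interval of the $x$-axis. Thus these two rays exchange places, and no other pair changes order.

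Of the lower sides, the left one has the smaller slope. Of the upper sides, the left one has the larger slope. So two rays can cross only while the one of smaller slope is on the left. Afterwards it is on the right, and only another crossing could change that. This proves (ii).
\end{proof}

\section{Counting results}
\label{sec:results}

A ray in a small disk can be arbitrarily long, because it may zigzag. We therefore do not bound the length of each ray. Instead we charge every crossing to the younger of its two rays.

\begin{theorem}\label{thm:disk}
For all $r\ge1$ and all $n$,
\[
m(n,r)\le\Big(2-\frac1{6r+2}\Big)n+8r^2 .
\]
\end{theorem}

\begin{proof}
Let $G$ lie in a disk of radius $r$. We may discard isolated vertices and assume that $G$ has an edge. Let $A$ be the total area of the rhombi, and let $s$ be the number of bounded sources with $|F|\le5$. By Lemma~\ref{lem:euler}(iii),
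\begin{equation}\label{eq:area}
A+\tfrac{\sqrt3}4s\le\pi r^2 .
\end{equation}
We first bound the number of rhombi by the number of rays, and then bound the number of rays by the deficiency.

Put $N=\lceil2\sqrt r\rceil$. Divide the circle of directions, which has length $\pi$, into $N$ equal arcs with a uniformly random offset. Call a rhombus \emph{split} if its two rays have directions in different arcs. A rhombus with angle $\varphi\le\pi/2$ has area $\sin\varphi$, and is split with probability at most
\[
N\varphi/\pi\le(N/2)\sin\varphi .
\]
So we may fix an offset for which at most $NA/2$ rhombi are split. We may also require that no edge is perpendicular to the middle direction of an arc, since this excludes only finitely many offsets.

Consider one arc $I$. Rotate the drawing so that the middle of $I$ is horizontal, and sweep. An edge with direction in $I$ has a projection of length at least
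\[
\cos\frac\pi{2N}\ge1-\frac{\pi^2}{32r}\ge1-\frac1{3r}\ge\frac{2r}{2r+1}.
\]
All projections lie in an interval of length $2r$. By Lemma~\ref{lem:sweep}(i), at most $2r+1$ rays with directions in $I$ are alive at any time.

If two of these rays cross, then the older one is alive when the younger one is born. Charge the crossing to the younger ray. By Lemma~\ref{lem:sweep}(ii), each ray is charged at most $2r$ times. Summing over the arcs, each with its own sweep, gives
\begin{equation}\label{eq:R}
R\le2r\rho+NA/2 .
\end{equation}

Now consider the sources. If $|F|\ge6$, then $|F|\le3(|F|-4)$ and $1\le(|F|-4)/2$. For the $s$ small bounded sources, which have $|F|\ge3$, these inequalities hold after adding $6$ and $3/2$ to their right sides. For the unbounded source they hold after adding $12$ and $3$. Summing and applying Lemma~\ref{lem:euler}, we obtain
\[
\rho\le3\delta+3s\qquad\text{and}\qquad S\le\delta+\tfrac32s .
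\]
Together with (\ref{eq:R}) and Lemma~\ref{lem:euler}(ii), this yields
\[
n\le\delta+R+S\le(6r+2)\delta+\big(6r+\tfrac32\big)s+NA/2 .
\]
Since $N\le3r$, it follows from (\ref{eq:area}) that
\[
\frac n{6r+2}-\delta\le s+\frac A4\le\frac{4\pi}{\sqrt3}r^2<8r^2 .
\]
Substituting $\delta=2n-e$ finishes the proof.
\end{proof}

\subsection{Folded grids}

Our examples are grids folded almost flat, like an accordion. Placing a few extra edges between neighbouring accordions saves almost half of the deficiency.

A \emph{track} is a simple polygonal path made of $M$ straight \emph{runs} of positive integer lengths $k_1,\dots,k_M$, with a \emph{link} of length one between each run and the next. The track turns left on entering each link and right on leaving it, both times through an angle strictly between $0$ and $\pi/2$.

\begin{lemma}\label{lem:track}
Let $K=k_1+\dots+k_M$. For every $N\ge1$, every neighbourhood of the track contains a matchstick graph with $2NK$ vertices and deficiency $(M+1)N+K$.
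\end{lemma}

\begin{proof}
For run $i$, take a grid graph with vertices $(i,t,l)$, where $1\le t\le2N$ and $0\le l<k_i$. Two vertices are adjacent if they differ by one in just one of $t$ and $l$. This grid has deficiency $2N+k_i$. For $i<M$ and $1\le j\le N$, add a \emph{link edge} from $(i,2j,k_i-1)$ to $(i+1,2j-1,0)$. The resulting graph has the required size and deficiency. It remains to draw it.

Let run $i$ start at $p_i$, with unit direction $u_i$ and left unit normal $\nu_i$. Given small numbers $h_{i,t}$, place $(i,t,l)$ at
\[
p_i+(x_{i,t}+l)u_i+h_{i,t}\nu_i,
\]
where $x_{i,1}=0$ and
\[
x_{i,t+1}=x_{i,t}+(-1)^{t+1}\sqrt{1-(h_{i,t+1}-h_{i,t})^2}.
\]
All grid edges then have length one. Up to an error $O(|h|^2)$, the number $x_{i,t}$ is $0$ for odd $t$ and $1$ for even $t$.

When $h=0$, each link edge coincides with its link. Let $\beta_i$ and $\beta_i'$ be the two turning angles at link $i$. The equations saying that the link edges have length one are smooth near $h=0$, with linearizations
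\[
h_{i+1,2j-1}\sin\beta_i'=h_{i,2j}\sin\beta_i .
\]
These are independent, since no variable occurs in two of them. They have the solution
\[
h^0_{i,t}=c_i(t+i-1),\qquad c_1=1,\quad c_{i+1}=c_i\sin\beta_i/\sin\beta_i',
\]
which is positive and strictly increasing in $t$. By the implicit function theorem, the exact equations have solutions $h=\sigma h^0+O(\sigma^2)$ for small $\sigma>0$. These give drawings with unit edges, as close to the track as we wish.

To see that there are no crossings, compare with the approximate drawing in which $h=\sigma h^0$ and each $x_{i,t}$ is exactly $0$ or $1$. At each integer point of run $i$, including its ends, erect a short \emph{post} in direction $\nu_i$. All turns are smaller than a right angle, so each post points to the left of the track on both sides of its foot. Consecutive posts therefore bound convex quadrilaterals with disjoint interiors.

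In the approximate drawing, the vertices lie on the posts in order of $t$, and every edge joins consecutive posts. Link edges join them in the same order at both ends. A grid edge goes from row $t$ on one post to row $t$ on the next, or else from an odd row $t$ to row $t\pm1$. Two such edges could cross only by joining $t$ to $t+1$ and $t+1$ to $t$, which is impossible by parity. Thus the approximate drawing has no crossings.

Vertices on a post are at least a constant times $\sigma$ apart, and edges meet the posts at angles bounded away from zero. Hence there is a constant $c>0$, independent of $\sigma$, such that each vertex is at distance at least $c\sigma$ from all edges not containing it. Move the vertices in straight lines to their exact positions. They travel only $O(\sigma^2)$, so for small $\sigma$ no vertex meets such an edge on the way, and no crossing is created.
\end{proof}

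\begin{theorem}\label{thm:examples}
Let $r\ge1$ and $k=\lceil2r\rceil-1$. Then $m(n,r)\ge(2-1/k)n-5k$ for all $n$. If $r\ge9$, then also
\[
\liminf_{n\to\infty}\frac{m(n,r)}n\ge2-\frac1{2\sqrt2\,r-6\sqrt r}.
\]
\end{theorem}

\begin{proof}
Suppose that a track lies in the open disk. Apply Lemma~\ref{lem:track} with $N=\lfloor n/2K\rfloor$, and add fewer than $2K$ isolated vertices. This gives
\begin{equation}\label{eq:track}
m(n,r)\ge\Big(2-\frac{M+1}{2K}\Big)n-5K,
\end{equation}
which is trivially true if $N=0$. A single run of length $k$ along a diameter proves the first claim.

For the second, put $a=\lceil\sqrt2\,r\rceil-1$ and $M=\lfloor\sqrt r\rfloor$. A square of side $a$ fits in the open disk. Starting at one of its corners, draw a counterclockwise rectangular spiral with $M$ sides, of lengths
\[
a,\ a,\ a,\ a-1,\ a-1,\ a-2,\ a-2,\ \dots
\]
Make the first unit of every side after the first into a link, and let the remaining parts be the runs. Then $k_i\ge a-i/2$.

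At present the path turns through $\pi/2$ on entering a link and does not turn on leaving it. Change these to a left turn of $\pi/2-\alpha$ and a right turn of $\alpha$. For small $\alpha>0$ the path is still simple and inside the open disk, so it is a track. Since $K\ge Ma-M(M+1)/4$, we have
\[
\frac{2K}{M+1}\ge2a-\frac{2a}{M+1}-\frac M2\ge2\sqrt2\,r-6\sqrt r>0 .
\]
The claim follows from (\ref{eq:track}).
\end{proof}

\begin{corollary}\label{cor:order}
The following statements hold, with absolute implied constants.
\begin{itemize}
\item[(i)] If $r\ge1$ and $n\ge128r^3$, then $2n-m(n,r)=\Theta(n/r)$.
\item[(ii)] For large $r$, the largest matchstick graph of average degree at least $4$ in a disk of radius $r$ has $\Theta(r^3)$ vertices.
\end{itemize}
\end{corollary}

\begin{proof}
(i) Theorem~\ref{thm:disk} gives $2n-m(n,r)\ge n/(8r)-8r^2\ge n/(16r)$. Theorem~\ref{thm:examples} gives $2n-m(n,r)\le n/r+10r$.

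(ii) If $e\ge2n$, then $n\le8r^2(6r+2)$ by Theorem~\ref{thm:disk}. For the lower bound, let $q=\lfloor r/2\rfloor$ and place a parallelogram of the triangular lattice with $q\times q$ vertices in the open upper half of the disk. It has deficiency $-(q^2-4q+1)$. Along the horizontal diameter, add the graph of Lemma~\ref{lem:track} for one run of length $k=\lceil2r\rceil-1$, with $N$ as large as possible subject to $2N+k\le q^2-4q+1$. The union has $\delta\le0$, and it has at least $2Nk=\Omega(r^3)$ vertices.
\end{proof}

\subsection{Triangle-free graphs}

We now remove the disk. Pentagons are no longer limited by area, and they play a part in both bounds.

If $G$ is triangle-free, then every bounded source has $|F|\ge5$. Lemma~\ref{lem:euler}(ii) gives $S\le\sum(|F|-4)+5\le2\delta-3$, and so
\begin{equation}\label{eq:tf}
n\le R+3\delta .
\end{equation}

\begin{theorem}\label{thm:tf}
For all $n\ge1$,
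\[
2n-\sqrt{3n/2}-7\le t(n)\le2n-\sqrt{2n/15}+\tfrac15 .
\]
\end{theorem}

\begin{proof}
We begin with the upper bound. It suffices to prove that $n\le\frac{15}2\delta^2+3\delta$. Adding isolated vertices preserves this inequality, so we may assume that there are none. By (\ref{eq:tf}), it is enough to show that $R\le\frac{15}2\delta^2$.

Sweep in any direction for which no edge is vertical. List the $2\rho$ births and deaths in order of time, putting the birth first when a ray has only one edge. Each source $F$ accounts for $|F|$ of these events. Let $A_y$ be the number of births minus the number of deaths among the first $y$ events. Two rays that cross are both counted just after the later birth, and one of them remains just after the earlier death. By Lemma~\ref{lem:sweep}(ii), the sum of $A_y$ over the births and its sum over the deaths are each at least $R$. Hence
\[
2R\le\sum_{y=1}^{2\rho}A_y .
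\]

Every birth from a bounded source is preceded by a death into it. Indeed, a vertical segment dropped from a generic point of the newborn edge crosses the source and ends on an earlier edge. Similarly, every death into a bounded source is followed by a birth from it.

Let $P$ be the number of bounded sources with $|F|=5$. If such a source has had $b$ births and $d$ deaths so far, then $b\le4d$, and so $b-d\le\frac35(b+d)$. Let $Q$ be the total number of events at all the other sources, and let $Q_y$ of these be among the first $y$ events. The last inequality, and its counterpart with time reversed, give
\[
A_y\le\tfrac35y+\tfrac25Q_y,\qquad A_y\le\tfrac35(2\rho-y)+\tfrac25(Q-Q_y).
\]
Use the first bound for $y\le\rho$, where $Q_y\le Q_\rho$, and the second for $y>\rho$, where $Q_y\ge Q_\rho$. Summing gives
\[
R\le\tfrac1{10}\rho\,(3\rho+2Q).
\]
By Lemma~\ref{lem:euler}, $2\rho=5P+Q$ and $P+Q/3-4\le2\delta-8$. Thus $\rho\le5\delta-Q/3$, and
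\[
R\le\tfrac1{10}(5\delta-Q/3)(15\delta+Q)\le\tfrac{15}2\delta^2 .
\]

For the lower bound we construct graphs $H(a,j)$, for $a\ge2$ and $j\ge1$. Let $\varphi=\arcsin(1/4)$. Choose unit vectors $d_1,\dots,d_a$ whose angles with the positive $x$-axis are strictly decreasing and lie in $(-\varphi,\varphi)$. The convex polygon $Z=[0,d_1]+\dots+[0,d_a]$ has the usual tiling by $\binom a2$ rhombi, with $\binom a2+a+1$ vertices and $a^2$ edges. This graph has deficiency $a+2$. Its upper boundary is the path $\Pi$ from the origin with steps $d_1,\dots,d_a$.

Let $w_\pm=(\pm\cos\varphi,\sin\varphi)$, and let $q_0=0,q_1,\dots,q_{2j+2}$ be the zigzag path with steps
\[
w_+,\ w_+,\ w_-,\ w_-,\ w_+,\ w_+,\ \dots
\]
Add the \emph{rows} $\Pi+q_t$ for $1\le t\le2j+2$, joining each vertex to its translate in the preceding row. Each row adds $a+1$ vertices and increases the deficiency by one.

No crossings arise. Every chord of $\Pi$ makes an angle less than $\varphi$ with the horizontal, and every chord of the zigzag makes an angle at least $\varphi$. So the map $(p,q)\mapsto p+q$ is injective on pairs of points of the two paths. For the same reason, the new edges stay above $\Pi$ over its horizontal range, and meet $Z$ only at vertices of $\Pi$.

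The drawing lies in a vertical strip. It touches the left side of the strip precisely at the left ends of rows $0,4,8,\dots$, where row $0$ is $\Pi$. It touches the right side precisely at the right ends of rows $2,6,10,\dots$. On each side, consecutive points of contact are at distance $4\sin\varphi=1$. Join them by edges. There are $j$ new edges, each closing a pentagon, and this completes $H(a,j)$.

Every edge is vertical or within $\varphi<15^\circ$ of horizontal, so there is no equilateral triangle. The parameters are
\begin{equation}\label{eq:H}
n=\binom a2+(a+1)(2j+3),\qquad\delta=a+j+4 .
\end{equation}
In particular, $H(2j,j)$ has $n_j=6j^2+7j+3$ vertices and deficiency $3j+4$.

The lower bound is trivial for $n\le n_0=3$. Otherwise choose $j\ge1$ with $n_{j-1}<n\le n_j$. We must remove at most $12j$ vertices from $H(2j,j)$, and the added rows contain $(2j+1)(2j+2)\ge12j$ vertices. Remove these rows from the top, one vertex at a time, starting each row at an end with no vertical edge. Each vertex has degree at most two when it is removed, so the deficiency never increases. Finally, $n>6(j-1)^2$ implies $3j+4\le\sqrt{3n/2}+7$.
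\end{proof}

A \emph{penny graph} is obtained from a set of points at mutual distances at least one by joining all pairs at distance exactly one. It is a matchstick graph. Swanepoel \cite{Sw} conjectured that a triangle-free penny graph has at most $\lfloor2n-2\sqrt n\rfloor$ edges. Eppstein \cite{Ep} proved the bound $2n-c\sqrt n+O(1)$ with $c\approx1.65$. He did so by showing that the unbounded face of a connected penny graph has length
\begin{equation}\label{eq:ep}
b\ge\sqrt{2\sqrt3\,\pi n}-O(1).
\end{equation}
He also proved the conjectured bound for squaregraphs, by applying Mantel's theorem to their chains of quadrilaterals. Rays allow the two arguments to be combined.

\begin{corollary}\label{cor:penny}
A triangle-free penny graph with $n$ vertices has at most $2n-1.719\sqrt n+O(1)$ edges.
\end{corollary}

\begin{proof}
We may assume that the graph is connected. Otherwise, rotate the components generically and line them up, with the leftmost vertex of each one unit to the right of the rightmost vertex of the previous one. This adds only bridges. We may also assume that $\delta\le2\sqrt n$ and that $n$ is large.

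Both diagonals of a rhombus are longer than one, so the directions of crossing rays differ by more than $\pi/3$ modulo $\pi$. Hence no three rays cross pairwise. A triangle-free graph on $\rho$ vertices has at most $\rho^2/4$ edges, so Lemma~\ref{lem:sweep}(ii) gives $R\le\rho^2/4$. By (\ref{eq:tf}), we have $\rho\ge2\sqrt n-O(1)$.

Each bounded source satisfies $|F|\le5(|F|-4)$. Lemma~\ref{lem:euler} therefore gives $2\rho\le b+5(2\delta-8-(b-4))\le10\delta-4b$. With (\ref{eq:ep}), this yields
\[
\delta\ge\tfrac25\Big(1+\sqrt{2\sqrt3\,\pi}\Big)\sqrt n-O(1),
\]
and the coefficient exceeds $1.719$.
\end{proof}

\section{More conjectures and further research}
\label{sec:more}

\subsection{Small tables}

For large $r$, and $n$ large in terms of $r$, Theorems~\ref{thm:disk} and~\ref{thm:examples} place $r(2-m(n,r)/n)$ between $1/6-o(1)$ and $1/(2\sqrt2)+o(1)$. The proof of Theorem~\ref{thm:disk} allows every source to be a hexagon whose six ray ends are all used to the full. In our spirals the sources at the links are hexagons, but only four of their ends contribute crossings. We have not found anything better.

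\begin{conjecture}
The limit $\varepsilon^*(r)=\lim_{n\to\infty}(2-m(n,r)/n)$ exists for every $r\ge1$, and $r\,\varepsilon^*(r)\to1/(2\sqrt2)$ as $r\to\infty$.
\end{conjecture}

By Corollary~\ref{cor:order}, a $4$-regular matchstick graph with $n$ vertices needs a disk of radius $\Omega(n^{1/3})$. Our examples of average degree at least $4$ are not regular. Can regular ones be packed as tightly?

\subsection{Forbidding triangles}

Theorem~\ref{thm:tf} places $(2n-t(n))/\sqrt n$ asymptotically between $0.365$ and $1.225$. We do not know whether this ratio converges. Swanepoel's conjecture also remains open. The graphs $H(a,j)$ do not threaten it, because their thin rhombi bring vertices much closer together than one unit.

They do answer the puzzle from the introduction. By (\ref{eq:H}), the graph $H(3,1)$ has $23$ vertices and deficiency $8$. It uses $38$ matches and contains no triangle.

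\end{document}
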